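\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\def\P{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}

\title[Cylindricity and log liftability of surfaces]
{Cylindricity and log liftability of surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J26, 14J45, 14G17, 14R25}
\keywords{Cylinder, log liftability, Witt vectors, log del Pezzo surface}

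\begin{document}

\begin{abstract}
We show that a normal projective surface containing a cylinder, over an algebraically closed field of any positive characteristic, is log liftable over the Witt vectors. This gives a short proof, free of classification, of a theorem of Lee, Nagaoka and Sawahara in characteristic five, and answers their question in the remaining characteristics.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A \emph{cylinder} in a normal projective variety is a nonempty open subset of the form $Z\times\A^1$, where $Z$ is an affine variety. Much of the interest in cylinders comes from their use in constructing actions of the additive group on affine cones \cite{KPZ11}. This note concerns an obstruction to their existence on surfaces over an algebraically closed field $\Bbbk$ of characteristic $p>0$.

The usual way to rule out a cylinder on a del Pezzo surface is to attach to it a pair which is not log canonical, and to contradict this by intersection theory. In characteristic zero, see for instance the work of Cheltsov, Park and Won \cite{CPW16} and of Dubouloz and Kishimoto \cite{DK18}. Lee, Nagaoka and Sawahara applied this method in positive characteristic and found a connection with liftings to the Witt ring $W(\Bbbk)$.

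\begin{theorem}[{\cite[Main Theorem]{LNS26}}]\label{thm:1.1}
Assume that $p=5$. Then there is no cylinder in any log del Pezzo surface of Picard rank one over $\Bbbk$ that fails to be log liftable over $W(\Bbbk)$.
\end{theorem}

Their proof starts from Nagaoka's list of these surfaces \cite[Theorem 1.2]{Nag25}, which rests on Lacini's classification \cite{Lac24}. For every family in the list, they use Corti's inequality \cite[Theorem 3.1]{Cor00} and computations of determinants and discrepancies to exclude each possible base point of the pencil defined by a cylinder. They also ask whether the assumption on $p$ is needed.

\begin{question}[{\cite[Question 1.3]{LNS26}}]\label{ques:1.2}
Does Theorem \ref{thm:1.1} hold for every $p>0$?
\end{question}

For $p>5$ the question is vacuous, since all log del Pezzo surfaces of Picard rank one are then log liftable (see \cite[Theorem 7.2]{Lac24} and \cite[Proposition 2.5]{ABL22}). For $p=2,3$, the Du Val case is settled in \cite{LNS26}. We prove the following statement, which has no hypothesis on $p$, the Picard rank, the singularities, or the canonical divisor.

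\begin{maintheorem}
Let $X$ be a normal projective surface over an algebraically closed field $\Bbbk$ of characteristic $p>0$. If $X$ contains a cylinder, then $X$ is log liftable over $W(\Bbbk)$.
\end{maintheorem}

The contrapositive contains Theorem \ref{thm:1.1} and answers Question \ref{ques:1.2} affirmatively.

The idea is to construct a resolution of $X$ starting from the cylinder. Let $C$ be the smooth completion of $Z$. The boundary of $Z\times\A^1$ in $C\times\P^1$ consists of one section and finitely many fibers, and this configuration lifts to $W(\Bbbk)$. The birational map $C\times\P^1\dashrightarrow X$ becomes a morphism after blowing up points of the boundary, and each blow-up lifts by Hensel's lemma. The resulting morphism contracts only boundary curves, so it is a log resolution of $X$ that lifts.

The closest earlier argument is that of Arvidsson, Bernasconi and Lacini \cite[Section 3]{ABL22}. They lift a ruled surface together with finitely many fibers in order to treat klt Mori fiber spaces over a curve, and they pass to other birational models by resolving indeterminacy. We follow the same scheme. The lifting of a blow-up (Lemma \ref{lem:2.1}) is also known; see \cite[Lemma 4.3]{CTW17}, \cite[Proposition 2.9]{ABL22} and \cite[Lemma 2.8]{Kaw22}. What we add is the observation that a cylinder supplies a liftable starting model, provided that the section at infinity is lifted along with the fibers.

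Section \ref{sect:2} fixes the definitions and gives a full proof of Lemma \ref{lem:2.1}. The Main Theorem is deduced in Section \ref{sect:3}.

\section{Preliminaries}\label{sect:2}

\subsection{Notation and conventions}\label{subsec:2.1}
Varieties are integral and defined over $\Bbbk$. We write $W\coloneqq W(\Bbbk)$; this is a complete discrete valuation ring with maximal ideal $pW$ and residue field $\Bbbk$. By a \emph{log del Pezzo surface} we mean a klt projective surface $X$ with $-K_X$ ample.

An \emph{snc pair} $(V,D)$ consists of a smooth projective surface $V$ and a reduced simple normal crossings divisor $D$, with irreducible components $D_1,\dots,D_r$. A \emph{lifting} of $(V,D)$ consists of a smooth projective $W$-scheme $\mathcal V$ with special fiber $V$ and effective Cartier divisors $\mathcal D_i\subset\mathcal V$ with special fibers $D_i$, such that $\sum_i\mathcal D_i$ has \emph{simple normal crossings over $W$}. The last condition means that, for every nonempty $J\subset\{1,\dots,r\}$, the scheme
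\[
\mathcal D_J\coloneqq\bigcap_{j\in J}\mathcal D_j
\]
is empty or smooth over $W$ of relative dimension $2-|J|$. We say that $(V,D)$ \emph{lifts} if it has a lifting. In that case $(V,E)$ lifts for every reduced divisor $0\leq E\leq D$, as one sees by discarding some of the $\mathcal D_i$.

Let $f\colon V\to X$ be a birational morphism from a smooth projective surface to a normal projective surface. By Zariski's main theorem, its exceptional locus $\Exc(f)$ is the union of the curves contracted by $f$, and we regard it as a reduced divisor. We call $f$ a \emph{log resolution} if $(V,\Exc(f))$ is an snc pair. The surface $X$ is \emph{log liftable over $W$} if $(V,\Exc(f))$ lifts for at least one log resolution $f$. This is the definition of \cite[Definition 2.5]{KN22} and \cite[Definitions 3.1--3.2]{Nag25}, and it is the one used in \cite{LNS26}.

\subsection{Three standard facts}\label{subsec:2.2}
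We use the following classical results.
\begin{enumerate}[(F1)]
\item \emph{Hensel's lemma.} Every $\Bbbk$-point of the special fiber of a smooth $W$-scheme lies on a section over $\Spec W$ \cite[Th\'eor\`eme 18.5.17]{EGA}.
\item \emph{Lifting of curves.} Every smooth projective curve over $\Bbbk$ is the special fiber of a smooth projective $W$-scheme \cite[Expos\'e III, 7.3--7.4]{SGA}.
\item \emph{Elimination of indeterminacy.} Let $\varphi\colon V_0\dashrightarrow X$ be a rational map from a smooth projective surface to a projective variety, defined on a dense open subset $U_0$. There is a finite composition $\sigma\colon V\to V_0$ of blow-ups at closed points lying over $V_0\setminus U_0$ such that $\varphi\circ\sigma$ is a morphism \cite[Chapter 4, Section 3.3]{Sha13}.
\end{enumerate}

A section $\Sigma\simeq\Spec W$ of a projective $W$-scheme is a closed subscheme with a unique closed point $x$. Hence, every open neighborhood of $x$ contains $\Sigma$, and every closed subset missing $x$ is disjoint from $\Sigma$.

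\subsection{Lifting a blow-up}\label{subsec:2.3}

\begin{lemma}[cf. {\cite[Proposition 2.9]{ABL22}}, {\cite[Lemma 2.8]{Kaw22}}]\label{lem:2.1}
Let $(V,D)$ be an snc pair that lifts, and let $\sigma\colon V'\to V$ be the blow-up of a closed point $x\in D$. Then $(V',\sigma^{-1}(D)_{\rm red})$ is an snc pair that lifts.
\end{lemma}

\begin{proof}
Fix a lifting $(\mathcal V,\sum_i\mathcal D_i)$, and put $J\coloneqq\{i\mid x\in D_i\}$. After renumbering, $J=\{1\}$ or $J=\{1,2\}$. Since $\mathcal D_J$ is smooth over $W$, (F1) gives a section $\Sigma\subset\mathcal D_J$ through $x$. Let $\mathcal V'\to\mathcal V$ be the blow-up of $\Sigma$, let $\mathcal E$ be its exceptional divisor, and let $\mathcal D_i'$ be the strict transform of $\mathcal D_i$. We claim that $(\mathcal V',\mathcal E+\sum_i\mathcal D_i')$ is the required lifting. The scheme $\mathcal V'$ is projective over $W$, and nothing changes outside $\Sigma$. It therefore suffices to work over an open neighborhood $\mathcal U\subset\mathcal V$ of $x$, which we take to be disjoint from $\mathcal D_i$ for all $i\notin J$.

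After shrinking $\mathcal U$, choose $t_1,t_2\in\OO(\mathcal U)$ which restrict to local parameters of $V$ at $x$, and such that $t_j$ is an equation of $\mathcal D_j$ for $j\in J$. If $J=\{1\}$, subtract from $t_2$ the constant $t_2|_{\Sigma}\in pW$. In both cases, $t_1$ and $t_2$ now vanish on $\Sigma$. Their differentials form a basis of $\Omega_{\mathcal V/W}$ at $x$, so we may assume that
\[
t\coloneqq(t_1,t_2)\colon\mathcal U\longrightarrow\A^2_W
\]
is \'etale. Let $O\subset\A^2_W$ be the zero section. Then $t^{-1}(O)$ is \'etale over $W$, so the section $\Sigma$ is an open subscheme of it. Removing the closed set $t^{-1}(O)\setminus\Sigma$ from $\mathcal U$, we obtain $t^{-1}(O)=\Sigma$.

Blow-ups and strict transforms commute with \'etale base change. Thus, over $\mathcal U$, the scheme $\mathcal V'$ and its divisors are pulled back by $t$ from the blow-up of $\A^2_W$ along $O$. That blow-up is covered by the two affine planes
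\[
\Spec W[t_1,t_2/t_1]\quad\text{and}\quad\Spec W[t_1/t_2,t_2].
\]
In the first chart, the exceptional divisor is $\{t_1=0\}$, the strict transform of $\{t_2=0\}$ is $\{t_2/t_1=0\}$, and the strict transform of $\{t_1=0\}$ does not appear. The second chart is symmetric. Hence, $\mathcal V'$ is smooth over $W$, and $\mathcal E+\sum_i\mathcal D_i'$ has simple normal crossings over $W$. Modulo $p$, the same charts and equations describe $V'$, the exceptional curve of $\sigma$, and the strict transforms of the $D_i$. These curves are the components of $\sigma^{-1}(D)_{\rm red}$, which proves the claim.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:3}

\subsection{The product completion of a cylinder}\label{subsec:3.1}
Let $Z$ be a smooth affine curve with smooth projective completion $C$, and write $C\setminus Z=\{c_1,\dots,c_n\}$. Set
\begin{equation}\label{eq:3.1}
V_0\coloneqq C\times\P^1,\qquad
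D_0\coloneqq\bigl(C\times\{\infty\}\bigr)+\sum_{i=1}^n\bigl(\{c_i\}\times\P^1\bigr).
\end{equation}
Then $(V_0,D_0)$ is an snc pair, and $V_0\setminus D_0=Z\times\A^1$.

\begin{lemma}\label{lem:3.1}
The pair $(V_0,D_0)$ lifts.
\end{lemma}

\begin{proof}
By (F2), $C$ is the special fiber of a smooth projective $W$-scheme $\mathcal C$. By (F1), each $c_i$ lies on a section $\Sigma_i\subset\mathcal C$. These sections are pairwise disjoint because their closed points are distinct. On $\mathcal C\times_W\P^1_W$, consider the divisors $\mathcal C\times_W\{\infty\}$ and $\Sigma_i\times_W\P^1_W$ for $1\leq i\leq n$. They are smooth over $W$, and their special fibers are the components of $D_0$. No three of them meet, and the nonempty intersections of two of them are the sections $\Sigma_i\times_W\{\infty\}\simeq\Spec W$. Thus, they form a lifting.
\end{proof}

\subsection{Construction of the log resolution}\label{subsec:3.2}

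\begin{proof}[Proof of the Main Theorem]
Let $U\simeq Z\times\A^1$ be a cylinder in $X$. The ring $\OO(U)\simeq\OO(Z)[t]$ is integrally closed, and hence so is $\OO(Z)$. Thus, $Z$ is a smooth affine curve. Let $(V_0,D_0)$ be as in \eqref{eq:3.1}. The isomorphism $V_0\setminus D_0\simeq U$ defines a birational map $\varphi\colon V_0\dashrightarrow X$.

By (F3), there is a composition $\sigma\colon V\to V_0$ of blow-ups at points lying over $D_0$ such that $f\coloneqq\varphi\circ\sigma\colon V\to X$ is a morphism. Put $D\coloneqq\sigma^{-1}(D_0)_{\rm red}$. Starting from Lemma \ref{lem:3.1} and applying Lemma \ref{lem:2.1} to each blow-up, we see that $(V,D)$ is an snc pair that lifts.

The morphism $f$ maps $V\setminus D$ isomorphically onto $U$, so it contracts no curve that meets $V\setminus D$. In other words, $\Exc(f)\leq D$. It follows that $f$ is a log resolution of $X$ and that $(V,\Exc(f))$ lifts. Therefore, $X$ is log liftable over $W$.
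\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
A log del Pezzo surface is normal and projective. If it contains a cylinder, then it is log liftable over $W$ by the Main Theorem. This argument applies for every $p>0$, so it also answers Question \ref{ques:1.2}.
\end{proof}

The following remarks are not used in the proofs above.

\begin{remark}
If $X$ is rational, as every log del Pezzo surface is, then $C\simeq\P^1$ and one may take $\mathcal C=\P^1_W$. Hence, (F2) is not needed for Theorem \ref{thm:1.1}.
\end{remark}

\begin{remark}
The conclusion does not depend on the chosen resolution. By \cite[Lemma 2.9]{Kaw22}, if $(V,\Exc(f))$ lifts for one log resolution $f\colon V\to X$ with $H^2(V,\OO_V)=0$, then the corresponding pair lifts for every log resolution of $X$. Our surface $V$ is birational to $C\times\P^1$, so it satisfies this vanishing. In particular, the minimal resolution of a log del Pezzo surface containing a cylinder lifts together with its exceptional divisor.
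\end{remark}

\begin{remark}
There is also a cohomological link between rulings and liftings. Palka and Pe\l ka \cite{PP24} show that $H^2(V,T_V(-\log D))=0$ when $V$ has a $\P^1$-fibration with a fiber $F$ meeting $D$ normally and $F\cdot D\leq3$. Together with $H^2(V,\OO_V)=0$, this vanishing implies that $(V,D)$ lifts \cite[Theorem 2.3]{KN22}. The direct construction above avoids both the obstruction theory of pairs and the algebraization of formal surfaces.
\end{remark}

\begin{remark}
The converse of the Main Theorem is false. A Du Val del Pezzo surface of Picard rank one and type $2{\sf D}_4$ is log liftable by \cite[Theorem 1.7]{KN22}, but it has no cylinder by \cite[Theorem 1.2]{LNS26}.
\end{remark}

\end{document}
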